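\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dtv}{d_{TV}}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\hel}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nn}[1]{\|#1\|_{\star}}
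\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}

\title{Diffusions with measurable coefficients in small time: total variation bounds with optimal dependence on time, dimension and drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the total variation distance at time $t$ between a diffusion in $\R^d$ and its one-step Euler--Maruyama scheme, and hence between two diffusions with the same starting point. Ellipticity and spatial continuity are required at the starting point only. A modulus of continuity $\omega$ of the diffusion matrix at this point causes a worst-case error of exact order $1\wedge\sqrt{\log D}\,\omega(\sqrt{Dt})$, with universal constants, where $D=d+1+t|\beta|^2$ and $\beta$ is the normalized initial drift. In particular, the rate $t^{r/(2r+1)}$ of Bras, Pag\`es and Panloup for $\mathcal C^{2r}_b$ coefficients becomes $t^{1/2}$ under a spatial Lipschitz condition at one point. For time-homogeneous Markov solutions we prove a Girsanov-type inequality which holds for arbitrary Borel coefficients.
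\end{abstract}

\noindent\textbf{\textit{MSC Classification--}} 60H10, 60H35, 60J60, 65C30

\section{Introduction}

The effect of a change of drift on the law of a diffusion is controlled by Girsanov's theorem, which needs no regularity and does not involve the dimension. A change of diffusion coefficient makes the laws on path space singular, and the usual estimates for the marginals require smoothness. This paper studies what remains true without smoothness in small time. We consider in $\R^d$ the equations
\begin{equation}\label{eq:two}
dX_t=b_1(t,X_t)dt+\sigma_1(t,X_t)dW_t,\qquad dY_t=b_2(t,Y_t)dt+\sigma_2(t,Y_t)dW_t,\qquad X_0=Y_0=x.
\end{equation}
The central case is the one where $Y$ is the Euler--Maruyama step $\bar X_t=x+b_1(0,x)t+\sigma_1(0,x)W_t$.

Bras, Pag\`es and Panloup \cite[Theorem 2.2]{BPP} proved that
\begin{equation}\label{eq:BPP}
\dtv(X_t,Y_t)\le C\big(t^{1/2}+\Delta\sigma(x)\big)^{2r/(2r+1)}+Ce^{c|x|^2}t^{1/2},\qquad \Delta\sigma(x):=|\sigma_1(0,x)-\sigma_2(0,x)|,
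\end{equation}
when the $\sigma_i$ are uniformly elliptic and $\mathcal C^{2r}_b$, the $b_i$ have bounded continuous gradients, and all coefficients are Lipschitz in time. They also showed that no exponent larger than $1/2$ is possible.

Under global ellipticity and regularity assumptions, the exponent $1/2$ itself can be reached by known methods. For smooth bounded coefficients it follows from \cite{GL}, with the horizon taken equal to $t$. When the diffusion matrix $a=\sigma\sigma^\top$ is uniformly $\alpha$-H\"older, the parametrix expansion \cite{Friedman,KKM,MPZ} has a remainder of order $t^{\alpha/2}$, and this method extends to Dini coefficients \cite{DKL}. Bogachev, R\"ockner and Shaposhnikov \cite{BRS}, followed by \cite{RW,HRW}, estimate the entropy and the total variation between two elliptic diffusions with Lipschitz or Sobolev matrices; their bounds involve $\operatorname{div}(a_1-a_2)$. For rougher coefficients the Gaussian density bounds fail in general and only hold relative to an adjoint solution \cite{Esc}. A continuous, uniformly elliptic, time-dependent coefficient can even produce a singular law at a given time \cite{FK}.

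We first show that, if $a$ is H\"older continuous in time, then ellipticity and continuity in space are needed at the single point $x$ (Theorem \ref{thm:main}). Under a Lipschitz condition at $x$ and $1/2$-H\"older continuity in time, \eqref{eq:BPP} improves to
$$\dtv(X_t,Y_t)\le C\big(\Delta\sigma(x)+(1+|b_1(0,x)|+|b_2(0,x)|)\,t^{1/2}\big)$$
for all weak solutions. We then remove the remaining continuity and growth conditions for time-homogeneous Markov solutions (Theorem \ref{thm:markov}). If for instance $\sigma(x)=I$ and $b(x)=0$, the result gives
\begin{equation}\label{eq:intro}
\dtv(X_t,x+W_t)^2\le C\,\E\int_0^{2t}\Big(\frac{|a(X_s)-I|^2}{|t-s|+t/\sqrt d}+|b(X_s)|^2\Big)ds
\end{equation}
for any Borel coefficients, with a universal constant $C$. The kernel in \eqref{eq:intro} has mass of order $\log(d+1)$, and we prove that this logarithm is necessary (Theorem \ref{thm:lower}). The reason is that in high dimension $|X_s-x|^2/d$ is an accurate clock, which allows a time-independent coefficient to imitate a time-dependent one. A large drift has the same effect.

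The closest antecedent of \eqref{eq:intro} is an entropy bound of Eldan, Mikulincer and Zhai \cite[Section 2.2]{EMZ}. It has the kernel $1/(t-s)$, so it is infinite unless the two diffusion coefficients merge at the terminal time. We borrow from them the conversion of a stochastic integral into a drift. We combine it with an adapted correction of the bracket, whose cost is finite after averaging over the terminal time. The average is then removed in one of two ways: by the Markov property, or by a version in Gaussian space of the perturbation method of Stroock and Varadhan \cite[Chapters 7 and 9]{SV}.

\bigskip
\textsc{Notations}

We write $|\cdot|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix, and $\mathbf B(x,r)$ for a closed ball. For probability measures with densities $p,q$ with respect to a common measure, or for random vectors with these laws, we set
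$$\dtv(p,q)=\tv{p-q}=\int|p-q|,\qquad \hel^2(p,q)=\int(\sqrt p-\sqrt q)^2,\qquad \Ent(p|q)=\int p\log(p/q).$$
Both distances decrease under Markov kernels. We have $\hel^2\le\dtv\le2\hel$, $\hel^2\le \Ent$ and $\dtv(U,V)\le2\PP(U\ne V)$. Filtrations satisfy the usual conditions. The constants $C,c>0$ vary from one occurrence to the next and are \emph{universal} unless a dependence is stated.

\section{Main results}

Let $b$ and $\sigma$ be Borel functions with values in $\R^d$ and $\R^{d\times d}$, let $a=\sigma\sigma^\top$, and let $X$ be any non-exploding weak solution of
\begin{equation}\label{eq:sde}
X_0=x,\qquad dX_s=b(s,X_s)ds+\sigma(s,X_s)dW_s .
\end{equation}
Uniqueness is not assumed. We put $b_0=b(0,x)$, $\sigma_0=\sigma(0,x)$ and $\bar X_t=x+b_0t+\sigma_0W_t$. Throughout, $\sigma_0$ is invertible, which just says that $\bar X_t$ has a density. We define
\begin{gather*}
A(s,y):=\sigma_0^{-1}a(s,y)(\sigma_0^{-1})^\top-I,\qquad B(s,y):=\sigma_0^{-1}(b(s,y)-b_0),\\
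\beta:=\sigma_0^{-1}b_0,\qquad D:=d+1+t|\beta|^2 .
\end{gather*}
Given concave non-decreasing functions $\omega,\varpi:\R^+\to\R^+$, $L\ge0$ and $\kappa\in(0,1]$, we use the following assumptions, for all $y\in\R^d$ and $s,s'\in[0,t]$:

\smallskip
$\bullet$ $(\mathrm A_\omega)$: $|A(0,y)|\le\omega(|\sigma_0^{-1}(y-x)|)$.

$\bullet$ $(\mathrm T_{L,\kappa})$: $|A(s,y)-A(s',y)|\le L|s-s'|^\kappa$.

$\bullet$ $(\mathrm B_\varpi)$: $|B(s,y)|\le\varpi(|\sigma_0^{-1}(y-x)|)$.
\smallskip

\noindent The functions $\omega$ and $\varpi$ need not vanish at $0$. Away from $x$, the coefficients may be discontinuous in space, degenerate and unbounded.

\begin{theorem}\label{thm:main}
Let $t>0$ and assume $(\mathrm A_\omega)$, $(\mathrm T_{L,\kappa})$ and $(\mathrm B_\varpi)$. Then
$$\dtv(X_t,\bar X_t)\le C_\kappa\Big(\sqrt{\log D}\,\big(\omega(\sqrt{Dt})+Lt^\kappa\big)+\sqrt t\,\varpi(\sqrt{Dt})\Big),$$
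where $C_\kappa$ depends on $\kappa$ only.
\end{theorem}

\begin{corollary}\label{cor:two}
Let $X,Y$ be weak solutions of \eqref{eq:two} on $[0,T]$ and let $\alpha\in(0,1]$. Assume that for $i=1,2$, $y\in\R^d$ and $s,s'\in[0,T]$, with $a_i=\sigma_i\sigma_i^\top$,
\begin{align*}
&|\sigma_i(0,x)|+|\sigma_i(0,x)^{-1}|\le K, && |b_i(s,y)-b_i(0,x)|\le K(1+|y-x|),\\
&|a_i(0,y)-a_i(0,x)|\le K|y-x|^\alpha, && |a_i(s,y)-a_i(s',y)|\le K|s-s'|^{\alpha/2}.
\end{align*}
Let $\mathfrak b=|b_1(0,x)|+|b_2(0,x)|$. Then for $t\in(0,T]$, with $C=C(d,K,\alpha)$,
\begin{gather}
\label{eq:cor1}
\big|\dtv(X_t,Y_t)-\dtv(\bar X_t,\bar Y_t)\big|\le C(\sqrt t+t\mathfrak b)^\alpha\sqrt{\log(2+t\mathfrak b^2)},\\
\label{eq:cor2}
\dtv(X_t,Y_t)\le C\big(\Delta\sigma(x)+t^{\alpha/2}+\mathfrak b\sqrt t\big).
\end{gather}
\end{corollary}

\begin{remark}
The hypotheses of \eqref{eq:BPP} with $r=1$ imply those of the corollary with $\alpha=1$, with $K$ independent of $x$, and with $\mathfrak b\le C(1+|x|)$. So the exponent $2r/(2r+1)$ is replaced by $1$ and the factor $e^{c|x|^2}$ by $1+|x|$. See Remark \ref{rem:lip} for the variant \cite[Theorem 2.5]{BPP}.
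\end{remark}

We call $X$ \emph{homogeneous Markov} if there is a jointly measurable kernel $P_u(y,\cdot)$ such that, for all $s,u\ge0$, the law of $X_{s+u}$ given $X_s$ is $P_u(X_s,\cdot)$. For such solutions no further assumption is needed.

\begin{theorem}\label{thm:markov}
Let $b,\sigma$ be Borel and independent of time, and let $X$ be a homogeneous Markov solution of \eqref{eq:sde}. Then for every $t>0$,
\begin{equation}\label{eq:markov}
\hel^2(X_t,\bar X_t)\le C\,\E\bigg[1\wedge\int_0^{2t}\Big(\frac{|A(X_s)|^2}{|t-s|+t/\sqrt D}+|B(X_s)|^2\Big)ds\bigg],
\end{equation}
where $C$ is universal. In particular,
\begin{equation}\label{eq:markov2}
\dtv(X_t,\bar X_t)^2\le C\sup_{s\le2t}\E\big[\log (D)\,|A(X_s)|^2+t\,|B(X_s)|^2\big].
\end{equation}
\end{theorem}

The Markov property cannot be dropped from \eqref{eq:markov}, see Remark \ref{rem:nonmarkov}. The theorem applies to coefficients which have no point of continuity.

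\begin{corollary}\label{cor:leb}
In the setting of Theorem \ref{thm:markov}, assume that $a$, $a^{-1}$ and $b$ are locally bounded, and let
$$\Theta_x(r):=\Big(r^{-d}\int_{\mathbf B(x,r)}|a(y)-a(x)|^{2d}dy\Big)^{1/(2d)}.$$
Then $\hel(X_t,\bar X_t)\to0$ as $t\to0$ whenever $x$ is a Lebesgue point of $a$. If $\Theta_x(r)=O(r^\alpha)$ with $\alpha\in(0,1]$, then $\hel(X_t,\bar X_t)=O(t^{\alpha/2})$. If $a\in W^{1,p}_{\rm loc}$ with $p\ge\max(1,2d/3)$, then $\hel(X_t,\bar X_t)=O(t^{1/2})$ for almost every $x$.
\end{corollary}

Our last result is a matching lower bound.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $\beta\in\R^d$, or $d=1$ and $\beta=0$. For all $t,\delta>0$ there is a time-independent, uniformly elliptic $\sigma\in\mathcal C^\infty_b$, with $|a-I|\le\delta$ on $\R^d$ and $\sigma=I$ on $\mathbf B(0,\sqrt{Dt}/4)$, such that the solution of $dX_s=\beta\,ds+\sigma(X_s)dW_s$, $X_0=0$, satisfies
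$$\dtv(X_t,\bar X_t)\ge c\,\big(1\wedge\delta\sqrt{\log D}\big),$$
where $c>0$ is universal.
\end{theorem}

\begin{remark}
With $\delta=\omega(\sqrt{Dt}/4)\ge\omega(\sqrt{Dt})/4$, this coefficient satisfies $(\mathrm A_\omega)$. Hence, among time-independent coefficients satisfying $(\mathrm A_\omega)$ and with constant drift, the largest error of the Euler--Maruyama step is comparable to
$$1\wedge\sqrt{\log D}\;\omega(\sqrt{Dt}),$$
with constants independent of $t$, $d$, $\beta$ and $\omega$ in the range of Theorem \ref{thm:lower}.
\end{remark}

\section{Proof of the Theorems}

\subsection{Recalls on maximal functions and on SDEs with measurable coefficients}

Let $\cM$ be the uncentered Hardy--Littlewood maximal operator on $\R$. It is of weak type $(1,1)$, and for every non-increasing $k\ge0$,
\begin{equation}\label{eq:HL}
\int_0^\infty k(u)|f(t-u)|du\le\|k\|_{L^1(\R^+)}\,\cM f(t).
\end{equation}
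By the Fefferman--Stein inequality \cite{FS}, for $1<p<\infty$ there is $\Lambda_p\ge1$ such that
\begin{equation}\label{eq:FS}
\Big\|\Big(\sum_n(\cM f_n)^2\Big)^{1/2}\Big\|_{L^p(\R)}\le\Lambda_p\Big\|\Big(\sum_nf_n^2\Big)^{1/2}\Big\|_{L^p(\R)} .
\end{equation}

\begin{theorem}[Krylov]\label{thm:krylov}
\textup{(i)} \textup{(\cite{Kr73}, \cite[Section 6.1 and Chapter 12]{SV})} If $a,b$ are bounded and Borel and $a$ is uniformly elliptic, then the martingale problem has a family of solutions which is measurable in the initial time and point. Consequently, a solution given up to a stopping time can be continued to a solution.

\textup{(ii)} \textup{(\cite[Section 2.2]{Kr80})} Suppose that $|a|,|a^{-1}|,|b|\le K$ on $\mathbf B(x,r)$, where $r\le1$, and let $\tau$ be the exit time from this ball of a solution $X$ of \eqref{eq:sde}. For every stopping time $\tau'\le\tau$ and every Borel $g\ge0$,
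$$\E\Big[\int_{\tau'}^\tau g(X_s)ds\,\Big|\,\mathcal F_{\tau'}\Big]\le C(d,K)\,r\,\|g\|_{L^d(\mathbf B(x,r))}.$$
\end{theorem}

\subsection{Preliminary results}

In this subsection $\xi$ is an $\mathcal F_0$-measurable random vector and $Z$ is a general It\^o process in $\R^d$. We write
$$Z_s=\int_0^sB_udu+\int_0^s\varsigma_udW_u,\qquad A_s:=\varsigma_s\varsigma_s^\top-I,\qquad \cH(t):=\hel^2\big((\xi,Z_t),(\xi,W_t)\big).$$
A continuous local martingale whose bracket at time $t$ equals $tI$ is Gaussian at that time. We therefore look for an adapted correction which cancels $\int_0^tA_sds$. For a matrix-valued $F\in L^2([0,t])$ and $s<t$, let
$$\Psi_tF(s):=\int_0^s\Big(\frac{6(t-s)}{(t-u)^2}-\frac{12(t-s)^2}{(t-u)^3}\Big)F_udu,\qquad m_tF(s):=\int_0^s\frac{(t-s)^{1/2}}{(t-u)^{3/2}}|F_u|^2du,$$
and define the subadditive functionals
$$[F]_t:=\Big(\int_0^t\frac{|F_u|^2}{t-u}du\Big)^{1/2},\qquad \cS_tF:=[\Psi_tF]_t,\qquad \cN_tF:=\sup_{s<t}\big(m_tF(s)\big)^{1/2}.$$
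The measure $\pi_s(du):=(t-s)(t-u)^{-2}\one_{[0,s]}(u)du$ has mass at most $1$, and
\begin{equation}\label{eq:pi}
|\Psi_tF(s)|\le6\pi_s(|F|),\qquad \pi_s(|F|^2)\le m_tF(s).
\end{equation}
By Fubini's theorem, for $t'\le t$,
\begin{equation}\label{eq:fub}
\int_0^t\Psi_tF(s)ds=-\int_0^tF_udu,\qquad \int_0^{t'}\frac{\pi_s(|F|^2)}{t-s}ds\le\int_0^{t'}\frac{|F_u|^2}{t-u}du .
\end{equation}
From these bounds and the definition of $m_t$,
\begin{equation}\label{eq:crude}
\cS_tF\le6[F]_t,\qquad \cN_tF\le[F]_t .
\end{equation}

\begin{lemma}\label{lem:fixed}
Let $\eta=1/48$. If $\int_0^t(|A_s|^2+|B_s|^2)ds<\infty$ a.s., then
$$\cH(t)\le C\Big(\E(\cS_tA)^2+\E\int_0^t|B_s|^2ds+\PP(\cN_tA\ge\eta)\Big).$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite.

\smallskip
$\bullet$ \emph{Stopping.} Let $\zeta=t\wedge\inf\{s<t:m_tA(s)\ge\eta^2\}$ and replace $\varsigma$ by $I$ after $\zeta$. This changes $Z_t$ only on $\{\zeta<t\}\subset\{\cN_tA\ge\eta\}$, and it replaces $A$ by $A'=A\one_{[0,\zeta]}$. For $\zeta\le s<t$ we have $m_tA'(s)=\eta^2((t-s)/(t-\zeta))^{1/2}$. Hence $\cN_tA'\le\eta$ and, by \eqref{eq:pi},
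$$(\cS_tA')^2\le(\cS_tA)^2+72\eta^2\one_{\zeta<t}.$$
It is thus enough to assume that $\cN_tA\le\eta$ and to bound $\cH(t)$ by the first two terms.

\smallskip
$\bullet$ \emph{Correction of the bracket.} We only act at times when $\varsigma$ is well conditioned. Let $\chi_s=\one_{|A_s|\le1/2}$, so that $1-\chi_s\le2|A_s|$. The linear Volterra equation
$$\Gamma=\Psi_t\big(A-(1-\chi)\Gamma\big)$$
has a bounded kernel on each $[0,t']$ with $t'<t$. Picard iteration gives a continuous adapted solution on $[0,t)$, with symmetric values. By \eqref{eq:pi} and the Cauchy--Schwarz inequality,
$$|\Gamma_s|\le|\Psi_tA(s)|+12\eta\,\pi_s(|\Gamma|^2)^{1/2},\qquad |\Psi_tA(s)|\le6\eta .$$
Take the supremum on $[0,t']$, and then the norm of $L^2([0,t'],ds/(t-s))$, using \eqref{eq:fub}. As $12\eta=1/4$, the term containing $\Gamma$ on the right can be absorbed. Letting $t'\uparrow t$ we get
\begin{equation}\label{eq:Gamma}
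\sup_{s<t}|\Gamma_s|\le\tfrac16,\qquad [\Gamma]_t\le\tfrac43\cS_tA .
\end{equation}
Put $a_s=I+A_s$ and $\tilde a_s=a_s+\chi_s\Gamma_s$. The identity in \eqref{eq:fub} gives $\int_0^t(A_s+\chi_s\Gamma_s)ds=0$, that is,
\begin{equation}\label{eq:bracket}
\int_0^t\tilde a_sds=tI .
\end{equation}
Where $\chi=0$ we set $\tilde\varsigma=\varsigma$. Where $\chi=1$ we have $a\ge I/2$ and $\tilde a\ge I/3$, and we set $\tilde\varsigma=\tilde a^{1/2}a^{-1/2}\varsigma$. In both cases $\tilde\varsigma\tilde\varsigma^\top=\tilde a$. Moreover $|\tilde\varsigma-\varsigma|\le|\Gamma|$. Indeed, where $\chi=1$ the matrix $a^{-1/2}\varsigma$ is orthogonal and $E=\tilde a^{1/2}-a^{1/2}$ satisfies $\tilde a^{1/2}E+Ea^{1/2}=\Gamma$; the scalar product with $E$ gives $(3^{-1/2}+2^{-1/2})|E|\le|\Gamma|$.

\smallskip
$\bullet$ \emph{Conversion into a drift.} Let $v$ be the continuous adapted solution on $[0,t)$ of
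$$v_s=v^0_s+\int_0^s\frac{(1-\chi_u)v_u}{t-u}du,\qquad v^0_s:=\int_0^s\frac{(\varsigma_u-\tilde\varsigma_u)dW_u+B_udu}{t-u}.$$
It\^o's isometry and Hardy's inequality give $\E\int_0^t|v^0_s|^2ds\le2\E[\Gamma]_t^2+8\E\int_0^t|B_s|^2ds$. By the Cauchy--Schwarz inequality,
$$|v_s-v_s^0|^2\le\frac{4\eta^2}{(t-s)^{1/2}}\int_0^s\frac{|v_u|^2}{(t-u)^{1/2}}du,\qquad\text{so that}\qquad\int_0^{t'}|v_s-v^0_s|^2ds\le8\eta^2\int_0^{t'}|v_s|^2ds$$
for $t'<t$. Absorbing again and using \eqref{eq:Gamma},
\begin{equation}\label{eq:v}
\E\int_0^t|v_s|^2ds\le C\,\E(\cS_tA)^2+C\,\E\int_0^t|B_s|^2ds .
\end{equation}
Let $\tilde Z_s=\int_0^s\tilde\varsigma_udW_u+\int_0^s\chi_uv_udu$. Integration by parts shows that $Z_s-\tilde Z_s=(t-s)v_s$ for $s<t$. The left-hand side is continuous on $[0,t]$ and $v\in L^2([0,t])$ a.s., which forces $Z_t=\tilde Z_t$.

\smallskip
$\bullet$ \emph{Change of measure.} Let $\theta=\tilde\varsigma^{-1}v$ where $\chi=1$ and $\theta=0$ elsewhere, so that $|\theta|^2\le3|v|^2$. Let $\tau=t\wedge\inf\{s:\int_0^s|\theta_u|^2du\ge1\}$ and
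$$\frac{d\QQ}{d\PP}=\exp\Big(-\int_0^\tau\theta_u\cdot dW_u-\frac12\int_0^\tau|\theta_u|^2du\Big),\qquad M_s=\int_0^s\tilde\varsigma_u(dW_u+\one_{u\le\tau}\theta_udu).$$
Under $\QQ$, $M$ is a continuous local martingale, with bracket $tI$ at time $t$ by \eqref{eq:bracket}. For $z\in\R^d$ the local martingale $\exp(iz\cdot M_s+\frac12\langle z\cdot M\rangle_s)$ is therefore bounded, and $\E_\QQ[e^{iz\cdot M_t}|\mathcal F_0]=e^{-t|z|^2/2}$. Since $\QQ=\PP$ on $\mathcal F_0$, the law of $(\xi,M_t)$ under $\QQ$ is that of $(\xi,W_t)$ under $\PP$. Also $M_t=Z_t$ on $\{\tau=t\}$. Hence
$$\cH(t)\le2\Ent(\PP|\QQ)+4\PP(\tau<t)\le5\,\E\int_0^t|\theta_s|^2ds,$$
and \eqref{eq:v} ends the proof.
\end{proof}

The kernel of $\Psi_t$ has a vanishing moment, so $\cS_t$ is a Littlewood--Paley square function in the variable $t$ (Lemma \ref{lem:LP}). On average it is much smaller than \eqref{eq:crude} indicates.

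\begin{proposition}\label{prop:avg}
For $0<h\le T$,
$$\frac1h\int_{T-h}^T\cH(t)dt\le C\,\E[1\wedge Q],\qquad Q:=\int_0^T\Big(\frac{|A_u|^2}{T-u+h}+|B_u|^2\Big)du .$$
\end{proposition}

\begin{proof}
Replace $(\varsigma,B)$ by $(I,0)$ after the first time at which the running integral defining $Q$ is at least $1$. The new value of $Q$ is at most $1\wedge Q$, and $Z$ is changed with probability at most $\E[1\wedge Q]$. So we may assume that $Q\le1$.

Write $A=A'+A''$ on $[0,T]$, with $A'_u=A_u\one_{u\ge T-2h}$. Then $\int_0^T|A'_u|^2du\le3hQ$. If $t\in[T-h,T]$ and $u<T-2h$, then $t-u\ge(T-u+h)/3$, whence $[A'']_t^2\le3Q$. Lemma \ref{lem:fixed}, \eqref{eq:crude} and Markov's inequality give
$$\cH(t)\le C\big(\E Q+\E(\cS_tA')^2+\PP(\cN_tA'\ge\eta/2)\big).$$
By Lemma \ref{lem:LP}, applied pathwise, the integral in $t$ of the last two terms is at most $Ch\,\E Q$.
\end{proof}

We finally fix a normalization. Replacing $X$ by $(t^{-1/2}\sigma_0^{-1}(X_{ts}-x))_{s\ge0}$ turns $A$, $B$ and $\beta$ into $A(ts,x+\sqrt t\sigma_0y)$, $\sqrt tB(ts,x+\sqrt t\sigma_0y)$ and $\sqrt t\beta$. The distances, the number $D$ and the right-hand side of \eqref{eq:markov} do not change. In the proofs of the three theorems we therefore take
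$$t=1,\qquad x=0,\qquad\sigma_0=I,\qquad D=d+1+|\beta|^2 .$$
We write $\mu_s$ for the law of $X_s$. The law of $\bar X_s$ and its density are both denoted by $\gamma_s$:
\begin{equation}\label{eq:gamma}
\gamma_s(y)=(2\pi s)^{-d/2}\exp\Big(-\frac{|y|^2}{2s}+\beta\cdot y-\frac{s|\beta|^2}2\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Here the constants may depend on $\kappa$. Let $\varepsilon=\omega(\sqrt{Dt})+Lt^\kappa$ and $\varepsilon'=\sqrt t\,\varpi(\sqrt{Dt})$, computed before normalization, and let $\ell(y)=1\vee(|y|/\sqrt D)$. By concavity, the normalized coefficients satisfy
\begin{equation}\label{eq:hyp}
|A(s,y)|\le\varepsilon\ell(y),\qquad|A(s,y)-A(s',y)|\le\varepsilon|s-s'|^\kappa,\qquad|B(s,y)|\le\varepsilon'\ell(y).
\end{equation}
We show that \eqref{eq:hyp} implies $\tv{\mu_1-\gamma_1}\le C(\varepsilon\sqrt{\log D}+\varepsilon')$. Let $p=2/\kappa$ and $\delta_0=1/(4\Lambda_p)$. We may assume that $0<\varepsilon\le\delta_0$ and $\varepsilon'\le1$.

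\smallskip
$\bullet$ \emph{Localization.} Let $R=\delta_0\sqrt D/\varepsilon$, so that $|A|\le\delta_0\le1/4$ on $\mathbf B(0,R)$, and let $\zeta=1\wedge\inf\{s:|X_s|\ge R\}$. Before $\zeta$ we have $\operatorname{Tr}a\le2d$ and $|b(s,X_s)|\le|\beta|+1+|X_s|$. Doob's inequality and Gronwall's lemma give
\begin{equation}\label{eq:mom}
\E\sup_{s\le\zeta}|X_s|^2\le CD .
\end{equation}
The process $\one_{s<\zeta}(\sigma^{-1}B)(s,X_s)$ is bounded. By Girsanov's theorem there is a probability $\QQ$, with $\Ent(\PP|\QQ)\le C\varepsilon'^2$, under which $X$ has drift $\beta$ up to time $\zeta$. The bound \eqref{eq:mom} also holds under $\QQ$, so $\QQ(\zeta<1)\le CD/R^2\le C\varepsilon^2$. By Theorem \ref{thm:krylov}(i), we can continue the process after $\zeta$ as a solution with drift $\beta$ and diffusion matrix $I+A\one_{\mathbf B(0,R)}$. These operations change $\mu_1$ by at most $C(\varepsilon'+\varepsilon^2)$ in total variation, and they preserve \eqref{eq:hyp}. From now on we may thus assume that
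$$B=0\quad\text{and}\quad|A|\le\delta_0\quad\text{everywhere}.$$
Let $\nu_s=\mu_s-\gamma_s$. Since $\E|A(s,X_s)|^2\le C\varepsilon^2$, Proposition \ref{prop:avg} with $Z_s=X_s-\beta s$ gives
\begin{equation}\label{eq:avgnu}
\frac1h\int_{1-h}^1\tv{\nu_s}ds\le C\varepsilon\sqrt{\log(1+1/h)},\qquad0<h\le1 .
\end{equation}
It remains to show that $\nu$ varies little on a time scale which is polynomial in $1/D$. We use the norm $\nn{\cdot}$ and the notation $\cK$ of Lemma \ref{lem:hermite}.

\smallskip
$\bullet$ \emph{A priori bound.} For $0<r<1$, let $\hat\mu_s$ be the law of $\hat X_s=\beta s+r(X_s-\beta s)+\sqrt{1-r^2}\,W'_s$, where $W'$ is an independent Brownian motion. As $a\le\frac54I$, we have $\E e^{z\cdot(X_s-\beta s)}\le e^{5s|z|^2/8}$. We use the inequality $-|w|^2/(2\tau)\le-z\cdot w+\tau|z|^2/2$ with $\tau=(1-r^2)s$, $w=y-r(X_s-\beta s)$ and $z=4y/(5s)$. It shows that the density of $\hat\mu_s$ at $\beta s+y$ is at most
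$$(2\pi(1-r^2)s)^{-d/2}e^{-2|y|^2/(5s)} .$$
Hence $\nn{\hat\mu}<\infty$. By It\^o's formula, $\hat\mu-\gamma=\cK(F,0)$ with $F_s(dy)=r^2\E[A(s,X_s);\hat X_s\in dy]$, and $|F_s|\le\delta_0\hat\mu_s$. Lemma \ref{lem:hermite} gives $\nn{\hat\mu}\le1+\frac14\nn{\hat\mu}$. Now let $r\uparrow1$. The $L^2(\gamma_s)$ norm of the relative density is lower semicontinuous for weak convergence, so Fatou's lemma gives $\nn\mu\le4/3$.

We can therefore apply Lemma \ref{lem:hermite} to $\nu=\cK(A\nu+A\gamma,0)$. Since $\nn{A\gamma}\le C\varepsilon$ by \eqref{eq:hyp} and $\Lambda_p\delta_0=1/4$, we obtain
\begin{equation}\label{eq:nu}
\nn\nu+\nn{A\mu}\le C\varepsilon .
\end{equation}

$\bullet$ \emph{Dilation of time.} Let $1-1/(2D)\le\lambda\le1$ and write $\rho^\lambda_s=\rho_{\lambda s}$ for any family $\rho$. By \eqref{eq:gamma},
$$-D\le\partial_\lambda\log\gamma_{\lambda s}(y)\le|y|^2/s,\qquad 0<s\le1 .$$
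The lower bound gives $\gamma_{\lambda s}\le2\gamma_s$, and hence $\nn{\rho^\lambda}\le C\nn\rho$ for every $\rho$. The two bounds then give $|\gamma_{\lambda s}-\gamma_s|\le2(1-\lambda)(D+|y|^2/s)\gamma_s$. The norm of $|y|/\sqrt s$ in $L^6(\gamma_s)$ is at most $C\sqrt D$, so
\begin{equation}\label{eq:dil}
\nn{A(\gamma^\lambda-\gamma)}\le C(1-\lambda)D\varepsilon .
\end{equation}
It\^o's formula for $X_{\lambda s}$ and for $\bar X_{\lambda s}$ shows that
$$\nu^\lambda=\cK\big((\lambda-1)I\nu^\lambda+\lambda(A\mu)^\lambda,\ (\lambda-1)\beta\nu^\lambda\big).$$
Subtracting $\nu=\cK(A\mu,0)$, we get $\nu^\lambda-\nu=\cK(F,(\lambda-1)\beta\nu^\lambda)$ with
$$F=(\lambda-1)\big(I\nu^\lambda+(A\mu)^\lambda\big)+(A^\lambda-A)\mu^\lambda+A(\gamma^\lambda-\gamma)+A(\nu^\lambda-\nu).$$
We apply Lemma \ref{lem:hermite} and absorb the last term. By \eqref{eq:hyp}, \eqref{eq:nu}, \eqref{eq:dil} and $|I|,|\beta|\le\sqrt D$,
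\begin{equation}\label{eq:holder}
\nn{\nu^\lambda-\nu}\le CD\varepsilon(1-\lambda)^\kappa .
\end{equation}

$\bullet$ \emph{Conclusion.} Let $\bar\nu_r=r^{-1}\int_0^r\nu_{e^{-u}}du$. For $r\le1/(2D)$ and $\lambda=e^{-r}$, H\"older's inequality and \eqref{eq:holder} give
$$\tv{\bar\nu_{2r}-\bar\nu_r}\le\frac1{2r}\int_0^r\tv{(\nu^\lambda-\nu)_{e^{-u}}}du\le Cr^{-1/p}\nn{\nu^\lambda-\nu}\le CD\varepsilon\,r^{\kappa/2}.$$
Take $h=D^{-2/\kappa}\le1/(2D)$ and sum over $r=2^{-k}h$, $k\ge1$. Since $\bar\nu_r\to\nu_1$ weakly as $r\to0$, we find $\tv{\nu_1-\bar\nu_h}\le C\varepsilon$. Finally, $\tv{\bar\nu_h}\le C\varepsilon\sqrt{\log D}$ by \eqref{eq:avgnu}. \qed

\subsection{Proof of Theorem \ref{thm:markov}}

The position $X_s$ only determines $s$ up to an error of order $D^{-1/2}$. By the Markov property, the remaining time $1-s$ then acts as if it were spread over a window of this length, and Proposition \ref{prop:avg} applies. The proof makes this precise.

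Let $G_u(y,\cdot)$ be the law of $y+\beta u+W_u$, and set
$$\phi(s)=\hel^2(\mu_s,\gamma_s),\qquad e(u,y)=\hel^2\big(P_u(y,\cdot),G_u(y,\cdot)\big)\le2,\qquad h=\frac1{4\sqrt D}.$$
Let $q\in[1/2,3/4]$ and $s\in[q-h,q]$. We have $\mu_1=\mu_sP_{1-s}$ and $\gamma_1=\gamma_sG_{1-s}$. Passing through $\gamma_sP_{1-s}$ and using the joint convexity of $\hel^2$,
$$\phi(1)\le2\phi(s)+2\int e(1-s,y)\gamma_s(dy).$$
By Lemma \ref{lem:gauss}, $\gamma_s\le2(\gamma_{q-h}+\gamma_q)$. For every $r$, densities with respect to a common measure satisfy $\gamma_r\le2\mu_r+2(\sqrt{\gamma_r}-\sqrt{\mu_r})^2$. Therefore
\begin{equation}\label{eq:key}
\phi(1)\le2\phi(s)+C\sum_{r\in\{q-h,\,q\}}\Big(\phi(r)+\int e(1-s,y)\mu_r(dy)\Big).
\end{equation}
We average this inequality over $s\in[q-h,q]$ and then over $q\in[1/2,3/4]$. Denote by $\mathcal E$ the expectation in \eqref{eq:markov}.

Under this averaging, each of $s$, $q-h$ and $q$ has a density on $[0,1]$ bounded by $4$. The terms containing $\phi$ thus contribute at most $C\int_0^1\phi(s)ds$. This is at most $C\mathcal E$, by Proposition \ref{prop:avg} with the window $[0,1]$.

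For the other terms, fix $q$ and $r\in\{q-h,q\}$. We apply Proposition \ref{prop:avg} in the filtration $(\mathcal F_{r+u})_{u\ge0}$, with
$$\xi=X_r,\qquad Z_u=X_{r+u}-X_r-\beta u,\qquad T=1-q+h .$$
By the Markov property, $\cH(u)=\int e(u,y)\mu_r(dy)$. Hence
$$\frac1h\int_{q-h}^q\int e(1-s,y)\mu_r(dy)\,ds\le C\,\E\Big[1\wedge\int_r^{r+T}\Big(\frac{|A(X_w)|^2}{r+T-w+h}+|B(X_w)|^2\Big)dw\Big].$$
Since $r+T\in\{1,1+h\}$, we have $r+T-w+h\ge(|1-w|+h)/2$ for $w\le r+T$. The right-hand side is therefore at most $C\mathcal E$, which proves \eqref{eq:markov}. The kernel in \eqref{eq:markov} has integral $2\log(1+\sqrt D)\le C\log D$, and \eqref{eq:markov2} follows. \qed

\subsection{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:two}]
The constants depend on $d,K,\alpha$. Let $\varrho=\sqrt t+t\mathfrak b$. For \eqref{eq:cor1} we may assume that $\varrho\le1$. Theorem \ref{thm:main} applies to both equations with $\omega(r)=Cr^\alpha$, $\varpi(r)=C(1+r)$, $L=C$ and $\kappa=\alpha/2$. As $\sqrt{Dt}\le C\varrho$ and $\log D\le C\log(2+t\mathfrak b^2)$, the triangle inequality gives \eqref{eq:cor1}. The formula for the relative entropy of two Gaussian laws yields
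$$\dtv(\bar X_t,\bar Y_t)\le C\big(\Delta\sigma(x)+\sqrt t\,|b_1(0,x)-b_2(0,x)|\big).$$
This proves \eqref{eq:cor2} if $\mathfrak b\sqrt t\le1$. Otherwise \eqref{eq:cor2} is trivial.
\end{proof}

\begin{remark}\label{rem:lip}
If the $a_i$ are in addition bounded and Lipschitz in $(s,y)$, then \eqref{eq:cor1} holds with $\alpha=1$ and without the logarithm, the constant depending also on these bounds. This is \cite[Theorem 2.5]{BPP} with exponent $1$. Indeed, for $\varrho\le1$ the process $A_s=A(s,X_s)$ satisfies $\E|A_t-A_s|^2\le C\varrho^2(t-s)/t$, so that $\E|A_t|^2+\E[A-A_t]_t^2+\E\int_0^t|B_s|^2ds\le C\varrho^2$. A constant function $F$ has $\cS_tF=\sqrt3|F|$ and $\cN_tF\le\sqrt2|F|$. It remains to use \eqref{eq:crude} for $A-A_t$, and Lemma \ref{lem:fixed} for $Z_s=\sigma_0^{-1}(X_s-x-b_0s)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:leb}]
The constants depend on $d$ and on the bounds for $a,a^{-1},b$ on $\mathbf B(x,1)$. Let $t\le1$ and $r_j=2^j\sqrt t$, and let $J$ be the last index with $r_J\le1$. Let $\tau_j$ be the exit time from $\mathbf B(x,r_j)$ for $0\le j\le J$, and $\tau_{-1}=0$. The exponential martingale inequality gives $\PP(\tau_j\le2t)\le Ce^{-c4^j}$; in particular $\PP(\tau_J\le2t)\le Ct$. By \eqref{eq:markov} and Theorem \ref{thm:krylov}(ii),
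$$\hel^2(X_t,\bar X_t)\le Ct+\frac Ct\sum_{j=0}^J\E\Big[\one_{\tau_{j-1}\le2t}\int_{\tau_{j-1}}^{\tau_j}|A(X_s)|^2ds\Big]\le Ct+C\sum_{j=0}^J4^je^{-c4^j}\Theta_x(2^j\sqrt t)^2 .$$
Since $a$ is locally bounded, $\Theta_x$ is bounded on $(0,1]$, and it tends to $0$ at the origin when $x$ is a Lebesgue point. This gives the first two claims. For the third, if $d\ge2$ then a function of $W^{1,2d/3}_{\rm loc}$ is almost everywhere differentiable in the $L^{2d}$ sense \cite[Section 6.1]{EG}, because $2d$ is the Sobolev conjugate of $2d/3$. If $d=1$, then $a$ is almost everywhere differentiable, up to a choice of representative. In both cases $\Theta_x(r)=O(r)$ for almost every $x$.
\end{proof}

\section{Counterexamples}

To prove Theorem \ref{thm:lower}, we let the variance of the first coordinate oscillate faster and faster as the terminal time approaches. The time is read from the other coordinates. The test function is the classical bounded Riesz product from the theory of lacunary series \cite{Zyg}.

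\begin{proof}[Proof of Theorem \ref{thm:lower}]
We take $t=1$ and, after a rotation, $\beta\cdot e_1=0$. By decreasing $\delta$, it suffices to prove that $\dtv(X_1,\bar X_1)\ge c\delta\sqrt{\log D}$ when $\delta\sqrt{\log D}\le c_0$, where the small universal constant $c_0$ is chosen last. In particular $\delta\le1/2$. For $g\in\mathcal C_b^\infty$ with $|g|\le1$ and $g=0$ on $\mathbf B(0,\sqrt D/4)$, we set
$$\sigma=\operatorname{diag}\big(\sqrt{1+\delta g},1,\dots,1\big).$$
Then $X=(U,V)$ and $\bar X=(W^1,V)$, where $V$ is a Brownian motion with drift $\beta$ in dimension $n=d-1$.

Let $f$ be a trigonometric polynomial and $f_r(u)=\E f(u+W^1_r)$. By It\^o's formula,
$$\E f(U_1)-\E f(W^1_1)=\frac\delta2\int_0^1\E\big[g(X_s)f''_{1-s}(U_s)\big]ds .$$
By \eqref{eq:markov2}, $\dtv(X_s,\bar X_s)\le Cc_0$ for all $s\le1$. Replacing $X_s$ by $\bar X_s$ in the integral, we obtain
\begin{equation}\label{eq:duh}
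\|f\|_\infty\dtv(X_1,\bar X_1)\ge\frac\delta2(\mathcal I-Cc_0\mathcal J),
\end{equation}
where
$$\mathcal I:=\int_0^1\E\big[g(\bar X_s)f''_{1-s}(W^1_s)\big]ds,\qquad\mathcal J:=\int_0^1\|f_r''\|_\infty dr .$$
We fix a non-zero smooth function $\psi:\R\to[0,1]$ with compact support in $(1,4)$. The universal threshold $D_0\ge3$ is chosen below.

\smallskip
$\bullet$ \emph{The clock, for $D>D_0$.} In this case $n\ge1$. For $v\in\R^n$, let $\rho(v)\ge0$ be the solution of $n\rho+|\beta|^2\rho^2=|v|^2$; it is a smooth function of $v$. The variable $|V_s|^2$ has mean $ns+|\beta|^2s^2$ and variance $2ns^2+4|\beta|^2s^3$. Hence, for $s\le1$,
\begin{equation}\label{eq:clock}
\E|\rho(V_s)-s|\le\frac{\E\big||V_s|^2-\E|V_s|^2\big|}{n+|\beta|^2s}\le\frac{2s}{\sqrt{n+|\beta|^2s}}\le\frac C{\sqrt D}.
\end{equation}
Let $q$ be a positive integer, let $N_j=q4^j$, and let $m$ be the largest integer with $N_m^8\le D$. If $D_0$ is large in terms of $q$, then $m\ge c\log D$. Define
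$$G(u,s)=\sum_{j=1}^m\psi\big(N_j^2(1-s)\big)\cos(N_ju),\qquad g(u,v)=G(u,\rho(v)).$$
The terms of the sum have disjoint supports in $s$, contained in $[3/4,1]$. So $|G|\le1$, $|\partial_sG|\le CN_m^2$ and $g\in\mathcal C^\infty_b$. Where $g\ne0$ we have $|v|^2\ge\frac9{16}(D-2)>D/16$, as required.

\smallskip
$\bullet$ \emph{The test function.} Let $\Pi_j(u)=\prod_{k=1}^j(1+im^{-1/2}\cos(N_ku))$, so that $|\Pi_j|\le\sqrt e$ for $j\le m$. We take
$$f=-\operatorname{Im}\Pi_m=\sum_{j=1}^mf^j,\qquad f^j(u):=-m^{-1/2}\cos(N_ju)\operatorname{Re}\Pi_{j-1}(u).$$
The frequencies of $f^j$ have absolute values in $[\frac23N_j,\frac43N_j]$. These intervals are disjoint and $\Pi_{j-1}$ has mean $1$, so the coefficient of $\cos(N_ju)$ in $f$ is $-m^{-1/2}$.

For a trigonometric polynomial $\varphi$, Bernstein's inequality gives $\|\varphi'\|_\infty\le N\|\varphi\|_\infty$ if all frequencies lie in $[-N,N]$, and Bohr's inequality gives $\|\varphi\|_\infty\le\frac\pi{2N}\|\varphi'\|_\infty$ if none lies in $(-N,N)$. Together with $\|(f_r^j)'''\|_\infty\le Cr^{-3/2}\|f^j\|_\infty$, they yield
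$$\|(f^j_r)''\|_\infty\le Cm^{-1/2}\min\big(N_j^2,\,N_j^{-1}r^{-3/2}\big).$$
It follows that $\|f_r''\|_\infty\le CN_m^2$ and $\mathcal J\le C\sqrt m$.

\smallskip
$\bullet$ \emph{The main term.} By \eqref{eq:clock}, replacing $\rho(V_s)$ by $s$ changes $\mathcal I$ by at most $CN_m^4/\sqrt D\le C$. The function $G(\cdot,s)f''_{1-s}$ has period $2\pi/q$ and vanishes for $s<3/4$. For $s\ge3/4$, the density of $W^1_s$ modulo $2\pi/q$ with respect to the uniform law differs from $1$ by at most $\sum_{k\ne0}e^{-k^2q^2s/2}\le C/q$. So replacing the expectation by the mean over a period costs at most $C\mathcal J/q$. The resulting integral is
$$\sum_{j=1}^m\int_0^1\psi(N_j^2r)\,\frac{N_j^2e^{-N_j^2r/2}}{2\sqrt m}\,dr=c_1\sqrt m,\qquad c_1:=\frac12\int_1^4\psi(z)e^{-z/2}dz>0 .$$
Therefore
$$\mathcal I-Cc_0\mathcal J\ge(c_1-C/q-Cc_0)\sqrt m-C .$$
We choose $q$ large, then $D_0$ large, then $c_0$ small, so that the right-hand side is at least $c_1\sqrt m/2$. By \eqref{eq:duh}, the claim holds for $D>D_0$.

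\smallskip
$\bullet$ \emph{The case $D\le D_0$.} Take $g(y)=\psi(16|y|^2/D)$ and $f(u)=-\cos(u/\sqrt D)$. Then $\mathcal J\le1$. On the support of $g$ we have $|u|\le\sqrt D/2$ and thus $f_r''(u)>0$, so $\mathcal I>0$. There are finitely many admissible values of $d$, and $\mathcal I$ is continuous in $\beta$, which ranges over a compact set. Hence $\mathcal I\ge c$. After decreasing $c_0$ if necessary, \eqref{eq:duh} gives $\dtv(X_1,\bar X_1)\ge c\delta$, which is the claim since $\log D\le\log D_0$.
\end{proof}

\begin{remark}\label{rem:nonmarkov}
Inequality \eqref{eq:markov} fails for general weak solutions. Take $d=1$, $t=1$, $b=0$ and $x$ irrational, and let $\sigma$ be the indicator function of the irrational numbers. For an integer $k\ge2$, let $\tau$ be the first time after $1-1/k$ at which $x+W$ belongs to $k^{-1}\mathbb Z$. Then $X_s=x+\int_0^s(1-\one_{\tau\le u\le1})dW_u$ solves \eqref{eq:sde}. As $k\to\infty$, the probability that $X_1$ is rational tends to $1$, so $\hel^2(X_1,\bar X_1)\to2$. On the other hand, the right-hand side of \eqref{eq:markov} is at most $C/k$.
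\end{remark}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:LP}
For every matrix-valued $F\in L^2(\R^+)$ and every $\lambda>0$,
$$\int_0^\infty(\cS_tF)^2dt+\lambda^2\operatorname{Leb}\{t>0:\cN_tF\ge\lambda\}\le C\int_0^\infty|F_u|^2du .$$
\end{lemma}

\begin{proof}
Extend $F$ by $0$ to negative times. Let $k(v)=(6v^{-2}-12v^{-3})\one_{v>1}$ and $k_r(v)=r^{-1}k(v/r)$, so that $\Psi_tF(t-r)=(k_r*F)(t)$. The function $k$ has bounded variation, $\int k=0$ and $\int v^{1/2}|k(v)|dv<\infty$. Hence $|\hat k(z)|\le C\min(|z|^{1/2},|z|^{-1})$, and $\int_0^\infty|\hat k(rz)|^2dr/r\le C$ for all $z$. Plancherel's theorem, applied to each entry of $F$, gives
$$\int_0^\infty(\cS_tF)^2dt\le\int_0^\infty\|k_r*F\|^2_{L^2(\R)}\frac{dr}r\le C\|F\|^2_{L^2}.$$
Next, $m_tF(t-r)\le\int_0^\infty\min(r^{-1},r^{1/2}v^{-3/2})|F_{t-v}|^2dv\le3\cM(|F|^2)(t)$ by \eqref{eq:HL}. The weak type $(1,1)$ inequality bounds the second term.
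\end{proof}

Let $p\ge2$ and let $\gamma_s$ be as in \eqref{eq:gamma}. For a measurable family $\rho=(\rho_s)_{0<s\le1}$ of scalar, vector or matrix-valued measures, we set
$$\nn\rho:=\Big(\int_0^1\Big\|\frac{d\rho_s}{d\gamma_s}\Big\|^p_{L^2(\gamma_s)}ds\Big)^{1/p}.$$
The inner norm is $+\infty$ if $\rho_s$ has no density, and it always dominates $\tv{\rho_s}$. We write $\nu=\cK(F,g)$ if, for every polynomial $\varphi(s,y)$ with $\partial_s\varphi+\beta\cdot\nabla\varphi+\frac12\Delta\varphi=0$ and for almost every $s$,
$$\int\varphi(s,\cdot)\,d\nu_s=\int_0^s\Big(\frac12\int\nabla^2\varphi(u,\cdot)\cdot dF_u+\int\nabla\varphi(u,\cdot)\cdot dg_u\Big)du .$$

\begin{lemma}\label{lem:hermite}
If $\nu=\cK(F,g)$ and $\nn\nu,\nn F,\nn g$ are finite, then $\nn\nu\le\Lambda_p\nn F+\nn g$.
\end{lemma}

\begin{proof}
Let $\nu^{(n)}(s)$ be the norm of the component of $d\nu_s/d\gamma_s$ in the $n$-th Wiener chaos of $L^2(\gamma_s)$. Define $F^{(n)}$ and $g^{(n)}$ in the same way, extended by $0$ outside $(0,1]$, and put $F^{(-1)}=0$. Taking $\varphi=1$ gives $\nu^{(0)}=0$.

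Let $n\ge1$ and let $H$ be an element of norm $1$ of the $n$-th chaos of the standard Gaussian measure. Then $\nabla H$ and $\nabla^2H$ belong to the chaoses of orders $n-1$ and $n-2$, and their norms are $\sqrt n$ and $\sqrt{n(n-1)}$. We take $\varphi(s,y)=s^{n/2}H((y-\beta s)/\sqrt s)$ and optimize in $H$. This gives
$$\nu^{(n)}(s)\le\frac n{2s}\int_0^s\Big(\frac us\Big)^{n/2-1}F^{(n-2)}(u)du+\frac{\sqrt n}{s^{n/2}}\int_0^su^{(n-1)/2}g^{(n-1)}(u)du .$$
By \eqref{eq:HL} and the Cauchy--Schwarz inequality, the right-hand side is at most $\cM F^{(n-2)}(s)+\|g^{(n-1)}\|_{L^2(0,1)}$. We take the $\ell^2$ norm in $n$ and then the $L^p$ norm in $s$. The result follows from \eqref{eq:FS} and $p\ge2$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $D=d+1+|\beta|^2$, $h=1/(4\sqrt D)$ and $q\in[1/2,1]$. For every $s\in[q-h,q]$ we have $\gamma_s\le2\max(\gamma_{q-h},\gamma_q)$ on $\R^d$.
\end{lemma}

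\begin{proof}
By \eqref{eq:gamma}, the function $\lambda\mapsto\log\gamma_{1/\lambda}(y)$ has second derivative $-d/(2\lambda^2)-|\beta|^2/\lambda^3\ge-D$ for $\lambda\ge1$. The interval $[1/q,1/(q-h)]$ has length at most $8h$. On this interval the function exceeds its chord by at most $D(8h)^2/8=1/2$, and $e^{1/2}\le2$.
\end{proof}

\end{document}
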